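\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Uniform asymptotic analysis of high-order solitons for the Hirota equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the high-order solitons of the Hirota equation at all times and uniformly in their parameters. Let the $N$ spectral parameters lie in a compact subset of the upper half-plane, and let their velocities satisfy $|\lambda_k-\lambda_l|\le R|v_k-v_l|$. Multiple and nearly multiple parameters are allowed. We prove that there is a set of at most $C$ collision times such that the solution is a sum of $N$ separated solitons up to an error $CD^{-2}$, where $D$ is the distance from $t$ to this set. The constant $C$ depends neither on the norming constants nor on the gaps between the spectral parameters. The condition on the velocities is necessary for such a uniform statement. The proof combines a singular value representation of the Darboux solution with a count of the zeros of Hankel determinants.
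\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Hirota equation \cite{Hirota}
\begin{equation}\label{eq:H}
\ii q_t+\gamma\left(q_{xx}+2|q|^2q\right)+\ii\delta\left(q_{xxx}+6|q|^2q_x\right)=0,\qquad (\gamma,\delta)\in\mathbb{R}^2\setminus\{(0,0)\}.
\end{equation}
It contains the focusing nonlinear Schr\"odinger (NLS) equation and the complex modified Korteweg--de Vries (mKdV) equation, and it is a model for femtosecond pulses in optical fibres \cite{KH}. A soliton with spectral parameter $\lambda=\xi+\ii\eta$, $\eta>0$, has amplitude $2\eta$ and velocity
\[
v(\lambda)=-4\gamma\xi-4\delta(3\xi^2-\eta^2).
\]
An $N$-soliton depends on $N$ spectral parameters $\lambda_1,\dots,\lambda_N$, listed with multiplicity, and on $N$ complex norming constants. It is of high order when some of the $\lambda_k$ coincide.

High-order solitons go back to Zakharov and Shabat \cite{ZS}. For the NLS equation, Olmedilla \cite{Olm} conjectured that they break up into single solitons on logarithmic curves, and Schiebold \cite{Sch} proved this. Simple spectral parameters with equal velocities produce bound states instead \cite{LBS}. For the Hirota equation, low orders were treated in \cite{CF,LZXL}. Zhang and Ling \cite{ZL} then obtained the long-time asymptotics for any number of spectral parameters of any orders, provided that distinct parameters have distinct velocities. Their formula is explicit and has error $O(\log|t|/|t|)$. Related work adds radiation \cite{BJM,WCF,YTL} or lets the order tend to infinity \cite{BB,BBW}.

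These long-time results concern one fixed solution. The time after which they apply depends on the norming constants, and their formulas become singular when two spectral parameters approach each other. This matters because a multiple spectral parameter is split by a generic perturbation, however small. Koch and Tataru \cite{KT} proved that the set of $N$-solitons is a uniformly smooth and uniformly stable manifold, also near multiple parameters, and they described the case $N=2$ in detail. To our knowledge, no bound on the number or the duration of the interactions is known for general $N$ with this kind of uniformity.

We prove such a bound. Let $K$ be a compact subset of the upper half-plane, and let $I\subset\mathbb{R}$ be a time interval, with $|I|^{-1}=0$ if $I$ is unbounded. Suppose that $\lambda_1,\dots,\lambda_N\in K$ and that, for some $R\ge1$,
\begin{equation}\label{eq:R}
|\lambda_k-\lambda_l|\le R\left(|v(\lambda_k)-v(\lambda_l)|+|I|^{-1}\right)\qquad\text{for all }k,l.
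\end{equation}
Every spectrum considered in \cite{ZL} satisfies \eqref{eq:R} with $I=\mathbb{R}$ and some $R$. Theorem \ref{thm:main} states that there is a set $\cT$ of at most $C$ \emph{collision times} with the following property. For $t\in I$ with $D=\dist(t,\cT)\ge C$, there are soliton profiles
\[
Q_j(x)=2\im\mu_j\,\sech\big(2\im\mu_j\,(x-x_j)\big)\,\ee^{-2\ii\re\mu_j\,(x-x_j)+\ii\varphi_j},\qquad j=1,\dots,N,
\]
and a permutation $\pi$ such that
\begin{align}
\Big|q(x,t)-\sum_{j=1}^NQ_j(x)\Big|&\le CD^{-2}\sum_{j=1}^N\ee^{-|x-x_j|/C}\qquad(x\in\mathbb{R}),\label{eq:a}\\
\ee^{-2\im\mu_j\,|x_j-x_k|}&\le CD^{-2}\qquad(j\ne k),\label{eq:b}\\
|\mu_j-\lambda_{\pi(j)}|&\le CD^{-1}.\label{eq:c}
\end{align}
The constant $C$ depends only on $N,K,R,\gamma,\delta$. Conversely, Theorem \ref{thm:nec} shows that a uniform statement of this form forces \eqref{eq:R}. The result resembles the uniform bounds on the number of collisions of hard balls \cite{BFK}, but the proof is unrelated.

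The analysis has three steps. First, we write $q$ exactly as a sum of $N$ hyperbolic secants of the logarithms of the singular values of a matrix. The estimates \eqref{eq:a}--\eqref{eq:c} then follow from gaps between these singular values. Second, for a cluster of nearby spectral parameters, we show that on short time intervals a gap can close only near a complex zero of a Hankel determinant. These zeros drift past the solitons at nonzero speed, which limits the number of encounters. Third, an induction over the scales present in the spectrum extends the estimate to all times.

Several ingredients are classical. Matrix formulas for multi-pole solutions appear in \cite{ADM,Sch}. The idea of locating solitons through the spectrum of a matrix is due to Ruijsenaars and Schneider \cite{RS}; see also \cite{Ru}. The Hankel determinants are tau functions of the complex Toda chain, which Gerdjikov, Kaup, Uzunov and Evstatiev \cite{GKUE} introduced as a model of soliton trains.

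Section \ref{sec:2} gives the singular value representation. Section \ref{sec:3} treats one cluster, then the general case, and finally the necessity of \eqref{eq:R} and perturbations of high-order solitons. Section \ref{sec:4} contains the conclusions, and Appendix A contains the proofs of two lemmas. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $N,K,R,\gamma,\delta$, and $a\asymp b$ means $ca\le b\le Ca$.

\section{Darboux transformation and the singular value representation}\label{sec:2}

\subsection{Matrix form of the high-order soliton}

Put $\Omega(\lambda)=2\gamma\lambda^2+4\delta\lambda^3$, so that $v(\lambda)=-\im\Omega(\lambda)/\im\lambda$. The quantity
\[
\chi(\lambda)=\Omega'(\lambda)+v(\lambda)=-8\delta\eta^2+4\ii\eta(\gamma+6\delta\xi)
\]
does not vanish in the upper half-plane. Hence $|\chi|\ge c$ on $K$.

We recall the Darboux solution with zero seed \cite[Theorem 1]{ZL}. Let $J$ be a direct sum of upper Jordan blocks, one for each distinct spectral parameter, of size equal to its multiplicity. Let $\bp$ be the row vector with a $1$ in the first position of each block and zeros elsewhere. Let $b$ be any polynomial that does not vanish on the spectrum. Its Taylor coefficients there are the norming constants; they are equivalent to the parameters $a_i^{[j]}$ of \cite{ZL}. Set
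\[
b_{x,t}(\lambda)=b(\lambda)\ee^{2\ii(x\lambda+t\Omega(\lambda))},\qquad F=b_{x,t}(J).
\]
Then the $N$-soliton is
\begin{equation}\label{eq:darboux}
q=2\bp M^{-1}F^\dag\bp^\dag,\qquad J^\dag M-MJ=\bp^\dag\bp+F^\dag\bp^\dag\bp F.
\end{equation}
The second equation says that the entries of $M$ are the Taylor coefficients of $(1+\overline{b_{x,t}(\mu)}\,b_{x,t}(\lambda))/(\bar\mu-\lambda)$, which is how they are listed in \cite{ZL}. The following change of basis removes the singularity of this formula at coalescing parameters.

\begin{prop}\label{prop:model}
There are a matrix $\Lambda$ similar to $J$ and a vector $\bu$ such that
\begin{equation}\label{eq:model}
\Lambda-\Lambda^\dag=2\ii\bu\bu^\dag,\qquad q=-4\ii\bu^\dag(\mathbb{I}+B^\dag B)^{-1}B^\dag\bu,\qquad B(x,t)=b_{x,t}(\Lambda).
\end{equation}
The pairs $(\Lambda,\bu)$ that satisfy the first equation and $\spec\Lambda\subset K$ form a compact set. Every such $\Lambda$ is nonderogatory, that is, its eigenspaces are one-dimensional. Moreover, $\|\ee^{2\ii y\Lambda}\|<1$ and $\|\ee^{2\ii y\Lambda}\|\le C\ee^{-cy}$ for $y>0$.
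\end{prop}

\begin{proof}
The matrix $\Gamma=4\int_0^\infty\ee^{-2\ii sJ^\dag}\bp^\dag\bp\,\ee^{2\ii sJ}\,ds$ is positive definite and satisfies $J^\dag\Gamma-\Gamma J=-2\ii\bp^\dag\bp$. Hence $M=\frac{\ii}{2}(\Gamma+F^\dag\Gamma F)$. Taking $\Lambda=\Gamma^{1/2}J\Gamma^{-1/2}$ and $\bu^\dag=\bp\Gamma^{-1/2}$ gives \eqref{eq:model}.

Taking the trace gives $|\bu|^2=\sum\im\lambda_k$. In Schur form, the entries of $\Lambda$ above the diagonal are those of $2\ii\bu\bu^\dag$. So the set of pairs is bounded, and it is closed. An eigenvector $\mathbf w$ with eigenvalue $\lambda$ satisfies $|\bu^\dag\mathbf w|^2=|\mathbf w|^2\im\lambda>0$. Thus no nonzero invariant subspace is orthogonal to $\bu$, and $\Lambda$ is nonderogatory. Finally, $\partial_y|\ee^{2\ii y\Lambda}\mathbf w|^2=-4|\bu^\dag\ee^{2\ii y\Lambda}\mathbf w|^2$ for every $\mathbf w$, and the right side is analytic and not identically zero if $\mathbf w\neq0$. This gives the strict contraction. By compactness $\|\ee^{2\ii\Lambda}\|\le1-c$, which gives the decay.
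\end{proof}

\subsection{Singular values and soliton parameters}

Let $s_1\ge\dots\ge s_N>0$ be the singular values of $B(x,t)$. Choose orthonormal bases with $B\ff_j=s_j\bg_j$ and $B^\dag\bg_j=s_j\ff_j$. Since $B$ commutes with $\Lambda$,
\begin{equation}\label{eq:comm}
s_k\,\ff_k^\dag\Lambda\ff_l=s_l\,\bg_k^\dag\Lambda\bg_l .
\end{equation}
Define
\[
\nu_j=\ff_j^\dag\Lambda\ff_j=\bg_j^\dag\Lambda\bg_j,\qquad m_j=(\bu^\dag\ff_j)(\bg_j^\dag\bu).
\]
Then $\im\nu_j=|\bu^\dag\ff_j|^2=|\bu^\dag\bg_j|^2$, and \eqref{eq:model} becomes the exact formula
\begin{equation}\label{eq:exact}
q=-2\ii\sum_{j=1}^Nm_j\sech(\log s_j),\qquad |m_j|=\im\nu_j .
\end{equation}

We have $B(x+y,t)=B(x,t)\ee^{2\ii y\Lambda}$ and $s_j(AA')\le s_j(A)\|A'\|$. By Proposition \ref{prop:model}, each $s_j$ is therefore strictly decreasing in $x$ and takes the value $1$ at exactly one point $x_j=x_j(t)$. These points satisfy $x_1\ge\dots\ge x_N$ and
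\begin{equation}\label{eq:slope}
c|x-x_j|-C\le|\log s_j(x,t)|\le C|x-x_j| .
\end{equation}
We define the remaining parameters of $Q_j$ by
\begin{equation}\label{eq:param}
\mu_j=\nu_j(x_j,t),\qquad \ee^{\ii\varphi_j}\im\mu_j=-\ii\,m_j(x_j,t).
\end{equation}

The next lemma, proved in Appendix A, reduces the problem to gaps between singular values.

\begin{lemma}\label{lem:static}
Fix $t$ and $A\ge1$, and let $D$ be large in terms of $A,N,K$. Suppose that for all $x\in\mathbb{R}$ and all $j$,
\begin{equation}\label{eq:gap}
|\log s_j|\le D/A\quad\Longrightarrow\quad s_{j+1}/s_j\le AD^{-2}\ \text{ and }\ s_j/s_{j-1}\le AD^{-2},
\end{equation}
where ratios with an index out of range are omitted. Then \eqref{eq:a}--\eqref{eq:c} hold for the parameters \eqref{eq:param}, with $C=C(A,N,K)$.
\end{lemma}

\begin{example}\label{ex:two}
For $N=2$ and $\lambda_1=\lambda_2=\lambda=\xi+\ii\eta$ we may take $\bu=\sqrt\eta\,(1,1)^\T$ and
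\[
\Lambda=\begin{bmatrix}\lambda&2\ii\eta\\0&\lambda\end{bmatrix},\qquad B=b_{x,t}(\lambda)\begin{bmatrix}1&\beta\\0&1\end{bmatrix},\qquad \beta=-4\eta(x+\Omega'(\lambda)t)+2\ii\eta\frac{b'(\lambda)}{b(\lambda)}.
\]
Then $\log s_{1,2}=\log|b(\lambda)|-2\eta(x-v(\lambda)t)\pm\operatorname{arsinh}(|\beta|/2)$. It follows that
\[
x_1-x_2=\eta^{-1}\log\left(4\eta|\chi(\lambda)t|\right)+o(1),\qquad t\to\pm\infty .
\]
This is the displacement found in \cite{CF,ZL}. It shows that the exponent in \eqref{eq:b} cannot be improved.
\end{example}

\section{The uniform asymptotic analysis}\label{sec:3}

Condition \eqref{eq:R} is assumed in the first two subsections. The goal is to verify \eqref{eq:gap}.

\subsection{The behavior under one cluster of spectral parameters}

A \emph{cluster} is a nonempty sub-multiset $\Sigma$ of the spectrum of diameter $\rho\le1$. Let $n$ be its size, and fix a point $\lambda_\Sigma\in\Sigma$. A \emph{scale} for $\Sigma$ is a number $T\ge1$ with $T\rho\le1$. Put
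\[
P_T(\zeta)=\prod_{\lambda\in\Sigma}\big(\zeta-T(\lambda-\lambda_\Sigma)\big).
\]
Let $Z$ be the matrix of multiplication by $\zeta$ on $\mathbb{C}[\zeta]/(P_T)$ in the basis $1,\dots,\zeta^{n-1}$. The roots of $P_T$ lie in the closed unit disc, so $\|Z\|\le C$. For $z\in\mathbb{C}$ define
\[
B^{\Sigma,T}(z,t)=b_{z,t}(\lambda_\Sigma+Z/T).
\]
We write $s_j^{\Sigma,T}$ for its singular values and $r_j^{\Sigma,T}=s_{j+1}^{\Sigma,T}/s_j^{\Sigma,T}\le1$ for $1\le j<n$. We omit $\Sigma$ when it is clear.

\begin{lemma}\label{lem:basic}
Let $0<\kappa\le1/2$ and $\sigma_0>0$.
\begin{enumerate}
\item[(i)] Any sub-multiset of the spectrum can be partitioned into parts $\Sigma_g$ of diameter less than $\kappa\sigma$ and mutual distance at least $\sigma$, for some $\sigma\in[\kappa^{N^2}\sigma_0,\sigma_0]$.
\item[(ii)] If the whole spectrum is partitioned with $\sigma_0=1$, then $s_j$ is comparable to the $j$-th largest of all the numbers $s_k^{\Sigma_g,1}$. If a cluster with $\rho>0$ is partitioned with $\sigma_0=\rho$, and $T=1/\rho$, then $s_j^{\Sigma,T}$ is comparable to the $j$-th largest of the numbers $s_k^{\Sigma_g,T}$. The constants depend also on $\kappa$.
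\item[(iii)] For any cluster and scale, real $x,y,t,\tau$, and $h=|y|+|\tau|$,
\begin{equation}\label{eq:growth}
\left|\log\frac{s_k^{\Sigma,T}(x+y,t+\tau)}{s_k^{\Sigma,T}(x,t)}+2\im\lambda_\Sigma\,\big(y-v(\lambda_\Sigma)\tau\big)\right|\le C\rho h+C\log(2+h/T).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For one of the numbers $\sigma=\kappa^m\sigma_0$, $0\le m\le N^2$, the interval $[\kappa\sigma,\sigma)$ contains no distance between two points. Being at distance less than $\kappa\sigma$ is then an equivalence relation. Take its classes.

(ii) A nonderogatory matrix is brought to companion form by the basis generated by a cyclic vector, and that vector remains cyclic for nearby matrices. So, in a compact set of nonderogatory matrices, two members with the same spectrum are similar through some $W$ with $\|W\|\|W^{-1}\|\le C$. Let $Z_g$ be the matrix $Z$ of the part $\Sigma_g$. Apply the observation to $\Lambda$ and $\bigoplus_g(\lambda_{\Sigma_g}+Z_g)$ in the first case, and to $Z$ and $\bigoplus_g(T(\lambda_{\Sigma_g}-\lambda_\Sigma)+Z_g)$ in the second. These direct sums are bounded, and the spectra of their blocks are at least $\kappa^{N^2}$ apart. They therefore lie in a compact set of nonderogatory matrices. Conjugation by $W$ changes the singular values of any function of the matrix by bounded factors.

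(iii) The two matrices $B^{\Sigma,T}$ differ by the factor $\ee^{2\ii(y\lambda_\Sigma+\tau\Omega(\lambda_\Sigma))}\ee^{2\ii Y}$, where
\[
Y=yZ/T+\tau\big(\Omega(\lambda_\Sigma+Z/T)-\Omega(\lambda_\Sigma)\big).
\]
We have $\|Y\|\le Ch/T$, and the eigenvalues of $Y$ are at most $C\rho h$ in modulus. The Schur form gives $\|\ee^{\pm2\ii Y}\|\le C(1+\|Y\|)^{n-1}\ee^{C\rho h}$.
\end{proof}

We next introduce determinants that do not depend on the scale. Let
\[
f(z,t)=\frac{\ee^{-2\ii\lambda_\Sigma z}}{2\pi\ii}\oint\frac{b_{z,t}(\lambda)\,d\lambda}{\prod_{\lambda'\in\Sigma}(\lambda-\lambda')},\qquad \Delta_j=\det\big(\partial_z^{k+l}f\big)_{0\le k,l<j},\qquad\Delta_0=1,
\]
where the contour encloses $\Sigma$. Let $d_j(z,t)$ be the distance from $z$ to the set of complex zeros of $\Delta_j(\cdot,t)$. The following lemma is proved in Appendix A.

\begin{lemma}\label{lem:hankel}
Let $1\le j<n$, and let $T\le S$ be scales for $\Sigma$. At every point $(z,t)$ the following hold.
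\begin{enumerate}
\item[(i)] If $d_j\le2S$, then $r_j^S\ge c$.
\item[(ii)] If $d_j\ge2S$, then $r_j^T\le C(T/S)^2r_j^S$. In all cases, $r_j^T\le CT^2/\min(d_j,1/\rho)^2$.
\item[(iii)] For each $A\geq1$, the function $\Delta_j(\cdot,t)$ has at most $C(A,N)$ zeros in any disc of radius $AS$.
\item[(iv)] If $|\tau|\le S^2$, then $r_j^S(z,t+\tau)\asymp r_j^S(z+\Omega'(\lambda_\Sigma)\tau,t)$.
\end{enumerate}
\end{lemma}

Let $\eta_*=\min_K\im\lambda$, and fix
\[
\theta=\tfrac18\min\big(1,\ \min_K|\chi|,\ \eta_*/R\big).
\]
We say that a function $X:I\to\mathbb{R}$ \emph{follows} $\Sigma$ if
\begin{equation}\label{eq:follow}
|X(t)-X(t')-v(\lambda)(t-t')|\le\theta|t-t'|+C_0\qquad(t,t'\in I,\ \lambda\in\Sigma).
\end{equation}
In the rest of this subsection, $c$ and $C$ may depend also on $C_0$.

Part (iv) says that the zeros of $\Delta_j$ travel, roughly, with the complex velocity $-\Omega'(\lambda_\Sigma)$. This differs from the velocity of $X$ because $\chi\ne0$. We use this to count their encounters with $X$.

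\begin{lemma}\label{lem:count}
Let $X$ follow $\Sigma$, let $1\le j<n$, and let $I'\subset I$ be an interval of length at most $1/\rho$ (any length if $\rho=0$). There is a nonempty set $\cT\subset I'$ with $\#\cT\le C$ such that
\[
\dist(t,\cT)\le C\big(1+d_j(X(t),t)\big)\qquad(t\in I').
\]
\end{lemma}

\begin{proof}
Put $h(t)=1+d_j(X(t),t)$, and let $A\ge2$ be a large constant. Starting from $U_1=I'$, choose $t_k\in U_k$ with $h(t_k)\le2\inf_{U_k}h$, and set
\[
U_{k+1}=\{t\in U_k:\ |t-t_k|>Ah(t)\}.
\]
If some $U_{k+1}$ is empty, then $\cT=\{t_1,\dots,t_k\}$ satisfies the inequality. It remains to bound the number of chosen points. By construction,
\begin{equation}\label{eq:sep}
|t_k-t_l|\ge\tfrac A2\max\big(h(t_k),h(t_l)\big)\qquad(k\ne l).
\end{equation}

Suppose that a finite set $E_0$ of chosen points has more than $5^m$ elements. For $i=1,\dots,m$, let $\ell_i$ be the diameter of $E_{i-1}$, and cut its convex hull into five equal intervals. Let $E_i$ consist of the points in a most populated one. Let $\tau_i$ be an extreme point of $E_{i-1}$ at distance at least $2\ell_i/5$ from $E_i$. Finally, take $\tau_0\in E_m$. The distances $L_i=|\tau_i-\tau_0|$ satisfy $L_{i+1}\le L_i/2$.

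Put $S_i=\sqrt{2/A}\,L_i$. By \eqref{eq:sep}, we have $S_i\ge h(\tau_i)\ge1$ and $S_i^2\ge L_i$. Also $S_i\rho\le\sqrt{2/A}$, so $S_i$ is a scale. Parts (i) and (iv) of Lemma \ref{lem:hankel} give
\[
r_j^{S_i}(z_i,\tau_0)\ge c,\qquad z_i=X(\tau_i)+\Omega'(\lambda_\Sigma)(\tau_i-\tau_0).
\]
By part (ii), $\min(d_j(z_i,\tau_0),1/\rho)\le C_1S_i$, with $C_1$ independent of $A$. For large $A$ we have $C_1S_i<1/\rho$. Hence $\Delta_j(\cdot,\tau_0)$ has a zero $z_i'$ within $C_1S_i$ of $z_i$. By \eqref{eq:follow}, and since $L_i\ge A/2$,
\[
|z_i'-X(\tau_0)-\chi(\lambda_\Sigma)(\tau_i-\tau_0)|\le\theta L_i+C_0+C_1S_i\le\tfrac14|\chi(\lambda_\Sigma)|L_i
\]
for large $A$. Thus $z_1',\dots,z_m'$ lie in disjoint annuli around $X(\tau_0)$, all inside a disc of radius $CL_1$. Since $L_1$ is a scale, part (iii) gives $m\le C$.
\end{proof}

\begin{prop}\label{prop:cluster}
Let $X$ follow $\Sigma$, and let $T$ be a scale for $\Sigma$. There is a nonempty set $\cT$ with $\#\cT\le C$ such that, with $D(t)=\dist(t,\cT)$,
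\begin{equation}\label{eq:cluster}
r_j^{\Sigma,T}(x,t)\le\frac{CT^2}{D(t)^2}\qquad\text{for }t\in I,\quad x\in\mathbb{R},\quad|x-X(t)|\le cD(t),\quad1\le j<n.
\end{equation}
\end{prop}

\begin{proof}
Adding points to $\cT$ only weakens \eqref{eq:cluster}, so sets found for different cases may be united. We use induction on $n$; for $n=1$ there is nothing to prove. A small constant $\kappa$, independent of $C_0$, is fixed in Step 2.

\emph{Step 1: short intervals.} Let $I'\subset I$ have length at most $1/\rho$, and let $\cT$ be the union over $j$ of the sets in Lemma \ref{lem:count}. On $I'$ we have $D\le1/\rho$ and $d_j(X(t),t)\ge cD-1$. If $D$ is large and $|x-X(t)|\le cD/2$, then $d_j(x,t)\ge cD/4$, and Lemma \ref{lem:hankel}(ii) gives \eqref{eq:cluster}. If $D$ is bounded, \eqref{eq:cluster} is trivial.

So \eqref{eq:cluster} holds on any union of at most $C$ such intervals. This settles the case $\rho=0$ and the case $\rho|I|\le2R\kappa^{-N^2}$. We now assume that neither holds, and put $S=1/\rho$.

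\emph{Step 2: the estimate at the scale $S$.} Partition $\Sigma$ by Lemma \ref{lem:basic}(i) with $\sigma_0=\rho$. There are at least two parts, and $X$ follows each of them. By Lemma \ref{lem:basic}(ii), $r_j^{\Sigma,S}$ is comparable to the ratio of two consecutive members of the ordered list of all $s_k^{\Sigma_g,S}$. If both come from one part, the induction hypothesis bounds this ratio.

For two different parts $\Sigma_g$ and $\Sigma_h$, consider
\[
\phi(x,t)=\log s_k^{\Sigma_g,S}(x,t)-\log s_l^{\Sigma_h,S}(x,t),\qquad\psi(t)=\phi(X(t),t).
\]
Let $\eta_g,\eta_h$ and $v_g,v_h$ be the imaginary parts and the velocities of $\lambda_{\Sigma_g},\lambda_{\Sigma_h}$. Put $\ell=|\lambda_{\Sigma_g}-\lambda_{\Sigma_h}|$. Then $\ell\ge\sigma\ge\kappa^{N^2}/S$, so $\ell|I|>2R$, and \eqref{eq:R} gives $|v_g-v_h|\ge\ell/(2R)$.

Let $\tau=t-t'$ and $\vartheta=X(t)-X(t')-v_g\tau$, so that $|\vartheta|\le\theta|\tau|+C_0$. Both parts have diameter less than $\kappa\ell$. Hence \eqref{eq:growth} gives
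\[
\big|\psi(t)-\psi(t')-2\eta_h(v_g-v_h)\tau-2(\eta_h-\eta_g)\vartheta\big|\le C_*\kappa\ell|\tau|+C\log(2+|\tau|/S),
\]
where $C_*$ depends neither on $\kappa$ nor on $C_0$. Fix $\kappa\le1/2$ with $C_*\kappa\le\eta_*/(4R)$. Using $|\eta_h-\eta_g|\le\ell$ and the choice of $\theta$, we obtain
\[
|\psi(t)-\psi(t')|\ge\frac{\eta_*\ell}{2R}|\tau|-C\log(2+|\tau|/S)\ge c|\tau|/S-C .
\]
Choose $t_*\in I$ with $|\psi(t_*)|\le\inf_I|\psi|+1$. Then $|\psi(t)-\psi(t_*)|\le2|\psi(t)|+1$, so
\[
|\psi(t)|\ge c|t-t_*|/S-C.
\]
By \eqref{eq:growth} again, $|\phi(x,t)-\psi(t)|\le C(1+|x-X(t)|/S)$. Therefore, for $|x-X(t)|\le c|t-t_*|$ with $c$ small,
\[
\ee^{-|\phi(x,t)|}\le C\ee^{-c|t-t_*|/S}\le CS^2/|t-t_*|^2 .
\]
Collect the points $t_*$ for all $g,h,k,l$, together with the sets given by the induction hypothesis. The resulting set $\cT_0$ gives \eqref{eq:cluster} at the scale $S$. Write $D_0(t)=\dist(t,\cT_0)$.

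\emph{Step 3: passage from $S$ to $T$.} Suppose that $D_0(t)\ge C_2S$ with $C_2$ large, and that $|x-X(t)|\le cD_0(t)$. By Step 2, $r_j^S(x,t)$ is smaller than the constant in Lemma \ref{lem:hankel}(i). Hence $d_j(x,t)>2S$, and Lemma \ref{lem:hankel}(ii) gives
\[
r_j^T\le C(T/S)^2r_j^S\le CT^2/D_0^2 .
\]
The remaining times are covered by at most $C$ intervals of length $S$, to which Step 1 applies.
\end{proof}

\subsection{The general asymptotics with several clusters}

\begin{theorem}\label{thm:main}
There is a constant $C=C(N,K,R,\gamma,\delta)$ with the following property. Let $q$ be an $N$-soliton \eqref{eq:darboux} of the Hirota equation, with arbitrary multiplicities and norming constants. Suppose that its spectrum lies in $K$ and satisfies \eqref{eq:R} on an interval $I$. Then there is a nonempty set $\cT\subset\mathbb{R}$ with $\#\cT\le C$ such that \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:c} hold, with the parameters \eqref{eq:param}, at every $t\in I$ with $D=\dist(t,\cT)\ge C$.
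\end{theorem}

\begin{proof}
Partition the spectrum by Lemma \ref{lem:basic}(i), with $\sigma_0=1$ and a small $\kappa$ to be chosen. Write $s_k^g=s_k^{\Sigma_g,1}$ and $v_g=v(\lambda_{\Sigma_g})$. If $|I|\le2R\kappa^{-N^2}$, the theorem holds vacuously with $\cT$ a single point of $I$. Otherwise \eqref{eq:R} gives $|v_g-v_h|\ge\sigma/(2R)$ for $g\ne h$.

For small $\kappa$, \eqref{eq:growth} with $\tau=0$ shows that $\log s_k^g\to\mp\infty$ as $x\to\pm\infty$. Choose $X_k^g(t)$ with $s_k^g(X_k^g(t),t)=1$. The same estimate gives
\begin{equation}\label{eq:away}
|\log s_k^g(x,t)|\ge c|x-X_k^g(t)|-C .
\end{equation}
Now apply \eqref{eq:growth} with $\tau=t-t'$ and $y=X_k^g(t)-X_k^g(t')$, and bound $\log(2+h)$ by $\kappa\sigma h+C(\kappa)$. This yields
\[
|X_k^g(t)-X_k^g(t')-v_g(t-t')|\le C_*\kappa\sigma|t-t'|+C_0,
\]
where $C_*$ is independent of $\kappa$, and $C_0$ depends only on $\kappa,N,K,\gamma,\delta$. Also $|v(\lambda)-v_g|\le C_*\kappa\sigma$ on $\Sigma_g$, after enlarging $C_*$. Fix $\kappa$ so small that also $2C_*\kappa\le\min(\theta,1/(4R))$.

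Then $X_k^g$ follows $\Sigma_g$. For $g\ne h$, the difference $X_k^g-X_l^h$ changes by at least $\sigma|t-t'|/(4R)-2C_0$ between $t'$ and $t$. Let $t_*$ minimize its modulus over $I$ to within $1$. As in Step 2 above,
\begin{equation}\label{eq:cross}
|X_k^g(t)-X_l^h(t)|\ge c|t-t_*|-C .
\end{equation}
Let $\cT$ consist of all these points $t_*$ and of the sets given by Proposition \ref{prop:cluster}, with $T=1$, for all the paths $X_k^g$.

We verify \eqref{eq:gap} for large $A$ and $D$. Suppose that $|\log s_j(x,t)|\le D/A$. By Lemma \ref{lem:basic}(ii), the $j$-th member $s_k^g$ of the ordered list satisfies $|\log s_k^g|\le D/A+C$. By \eqref{eq:away},
\[
|x-X_k^g(t)|\le C(D/A+1).
\]
Consider a neighbour of $s_k^g$ in the list. If it comes from $\Sigma_g$, then \eqref{eq:cluster} bounds the ratio of the smaller to the larger by $CD^{-2}$. If it is $s_l^h$ with $h\ne g$, then \eqref{eq:cross} and \eqref{eq:away} give $|\log s_l^h|\ge cD$, and the ratio is at most $\ee^{-cD/2}$. By Lemma \ref{lem:basic}(ii), the same bounds hold up to constants for the singular values of $B$. Thus \eqref{eq:gap} holds, and Lemma \ref{lem:static} finishes the proof.
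\end{proof}

\begin{remark}
In the setting of \cite{ZL}, take $I=\mathbb{R}$. For a fixed solution, $D=|t|+O(1)$, so \eqref{eq:a} gives an error $O(t^{-2})$ in every $L^p(\mathbb{R})$, $1\le p\le\infty$. The gain over $O(\log|t|/|t|)$ comes from using the time-dependent parameters \eqref{eq:param} in place of their closed-form limits. Moreover, for any norming constants, the error is at most $\varepsilon^2$ outside a union of at most $C$ intervals of length $1/\varepsilon$, for $0<\varepsilon\le1$.
\end{remark}

\begin{remark}
The theorem also gives information about an arbitrary spectrum in $K$. Fix $R$, and let $\rho_*$ be the largest distance $|\lambda_k-\lambda_l|$ among the pairs with $|\lambda_k-\lambda_l|>R|v(\lambda_k)-v(\lambda_l)|$. Condition \eqref{eq:R} holds on every interval of length $1/\rho_*$. So \eqref{eq:a}--\eqref{eq:c} hold on any bounded interval $I$ with at most $C(1+\rho_*|I|)$ collision times.
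\end{remark}

\subsection{Necessity of the velocity condition, and perturbations}

The next theorem shows that \eqref{eq:R} is the exact condition for uniformity, however the soliton parameters are chosen.

\begin{theorem}\label{thm:nec}
Let $\lambda_1,\dots,\lambda_N\in K$, let $I$ be an interval, and let $A\ge1$. Suppose that every $N$-soliton with this spectrum satisfies the conclusion of Theorem \ref{thm:main} with $C=A$, for some choice of the parameters in $Q_j$. Then \eqref{eq:R} holds with $R$ depending only on $A,N,K,\gamma,\delta$.
\end{theorem}

\begin{proof}
Constants here depend only on $A,N,K,\gamma,\delta$. It suffices to consider the pair $\lambda_1,\lambda_2$, with $d=|\lambda_1-\lambda_2|>0$. Write $v_k=v(\lambda_k)$ and $\eta=\min(\im\lambda_1,\im\lambda_2)$. Take a compact subinterval of $I$ whose length $\ell$ satisfies $\ell|v_1-v_2|\le1$. A time translation changes only $b$, so we may assume that it is centred at $0$. We must show that $\ell d\le C$. Put $D=\ell/(2A+2)$. We may assume that $D$ is large and that $D\ge1/d$.

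Take $b(\lambda)=\prod_{k\ge3}(\lambda-\lambda_k)+\epsilon$. For $\epsilon=0$, the matrix $b(\Lambda)$ has rank two, since $\Lambda$ is nonderogatory. Its nonzero singular values are comparable to $1$, by compactness. Its range is an invariant plane on which $\Lambda$ has the eigenvalues $\lambda_1,\lambda_2$. On this plane, $\ee^{2\ii(x\Lambda+t\Omega(\Lambda))}$ is triangular in an orthonormal basis. Its diagonal entries $e_1,e_2$ have moduli $\ee^{-2\im\lambda_k(x-v_kt)}$, and its corner entry is $O(|e_1-e_2|/d)$. Hence, for $|t|\le\ell/2$ and $y=x-v_1t$,
\[
s_1\le Cd^{-1}\ee^{-2\eta y}\quad(y\ge0),\qquad s_2\ge cd\,\ee^{-2\eta y}\quad(y\le0).
\]
By continuity, for all small $\epsilon\ne0$ and $|t|\le\ell/2$,
\begin{equation}\label{eq:near}
|x_k-v_1t|\le(2\eta)^{-1}\log(C/d)\qquad(k=1,2).
\end{equation}

Some $t$ with $|t|\le\ell/2$ has $\dist(t,\cT)\ge D$. Let $\tilde x_k,\tilde\mu_k$ be the parameters of the assumed decomposition at that time. By \eqref{eq:a}--\eqref{eq:c}, the centres $\tilde x_k$ are at least $c\log D$ apart, and
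\[
|q(\tilde x_k,t)|\ge2\im\tilde\mu_k-CD^{-2}\ge c.
\]
On the other hand, \eqref{eq:exact} and \eqref{eq:slope} give $|q|\le C\sum_l\ee^{-c|x-x_l|}$. So each $\tilde x_k$ is within $C$ of some $x_l$, and different $k$ give different $l$. After relabelling, $|\tilde x_k-x_k|\le C$ for all $k$.

At $x=\tilde x_1$ we then have $s_1\asymp1$ and $s_2\le CD^{-c}$. By \eqref{eq:exact}, $\im\tilde\mu_1\le\im\nu_1+CD^{-c}$. By \eqref{eq:comm}, $\Lambda\bg_1=\nu_1\bg_1+O(D^{-c})$. Moreover,
\[
(\Lambda-\lambda_1)(\Lambda-\lambda_2)\bg_1=s_1^{-1}(\Lambda-\lambda_1)(\Lambda-\lambda_2)B\ff_1\to0\qquad(\epsilon\to0),
\]
because $(\tilde x_1,t)$ stays bounded. For small $\epsilon$ it follows that $|\nu_1-\lambda_1||\nu_1-\lambda_2|\le CD^{-c}$, and so $\im\tilde\mu_1\le\eta+d+CD^{-c/2}$. Combining this with \eqref{eq:b} and \eqref{eq:near}, we get
\[
AD^{-2}\ge c\exp\Big(-2\big(\eta+d+CD^{-c/2}\big)\eta^{-1}\log(C/d)\Big)\ge cd^2 .
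\]
The last step uses $D\ge1/d$ and $d\le\operatorname{diam}K$. Thus $\ell d\le C$.
\end{proof}

Uniformity in the spectrum allows us to treat solutions that are only close to a high-order soliton. We use the stability theorem of Koch and Tataru \cite{KT} in the following form. Consider the NLS or the complex mKdV equation, and an $N$-soliton $q$ with spectrum in $K$. If a solution $w$ satisfies $\|w(0)-q(0)\|_{H^1}\le\varepsilon\le\varepsilon_0(N,K)$, then there is an $N$-soliton $\tilde q$ with $\sup_t\|w(t)-\tilde q(t)\|_{H^1}\le C(N,K)\varepsilon$.

\begin{cor}
Let $(\gamma,\delta)$ be $(1,0)$ or $(0,1)$. Fix a spectrum whose distinct points have distinct velocities, and let $n$ be its largest multiplicity. There are $\varepsilon_0$ and $C$, depending only on this spectrum, with the following property. Let $q$ be any $N$-soliton with this spectrum, and let $w$ solve \eqref{eq:H} with $\|w(0)-q(0)\|_{H^1}\le\varepsilon\le\varepsilon_0$. For every interval $I$ of length at most $\varepsilon^{-1/n}$, there is a nonempty set $\cT$ with $\#\cT\le C$ such that
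\[
\Big\|w(t)-\sum_{j=1}^NQ_j\Big\|_{L^2\cap L^\infty}\le C(\varepsilon+D^{-2})\qquad\text{for }t\in I,\ D=\dist(t,\cT)\ge C,
\]
with soliton profiles $Q_j$ that satisfy \eqref{eq:b}.
\end{cor}

\begin{proof}
We have $\|\tilde q(0)-q(0)\|_{L^2}\le C\varepsilon$. The reciprocal of the transmission coefficient is a perturbation determinant (see \cite{KVZ}), and it is Lipschitz on bounded subsets of $L^2$, locally uniformly in the upper half-plane. For an $N$-soliton it equals $\prod_k(\lambda-\lambda_k)/(\lambda-\bar\lambda_k)$. By Rouch\'e's theorem, the spectrum of $\tilde q$ is within $C\varepsilon^{1/n}$ of that of $q$. Two of its points near the same parameter of $q$ are at distance at most $C|I|^{-1}$. Any other two have velocities at least $c$ apart. So \eqref{eq:R} holds with a fixed $R$, and Theorem \ref{thm:main} applies to $\tilde q$.
\end{proof}

\section{Conclusion}\label{sec:4}

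We have replaced the long-time asymptotics of a fixed high-order soliton by an estimate that holds at all times, for all norming constants, and through the coalescence of spectral parameters. The variable $|t|$ is replaced by the distance to a bounded number of collision times. By Theorems \ref{thm:main} and \ref{thm:nec}, this is possible for a family of spectra in $K$ exactly when \eqref{eq:R} holds with one constant $R$.

The proofs use only that $\Omega$ is a real polynomial with $\Omega'+v\ne0$ on $K$. The two theorems therefore extend to the higher flows of the hierarchy on such sets. Our constants come from compactness arguments and are not explicit. The largest possible number of collisions, as a function of $N$ and $R$, is not determined here.

\section*{Appendix A}

\begin{proof}[Proof of Lemma \ref{lem:static}]
Constants in this proof depend on $A,N,K$, and $t$ is suppressed. By \eqref{eq:gap} at $x_j$, we have $x_{j+1}<x_j$. Hence $s_j>s_{j+1}$ on $[x_{j+1},x_j]$.

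\emph{Proof of \eqref{eq:c}.} Let $G=(\ff_k^\dag\Lambda\ff_l)$, and let $G_j$ be its leading $j\times j$ submatrix. By \eqref{eq:comm}, $|G_{kl}|\le Cs_l/s_k$ for $k<l$. Call two multisets \emph{close} if they can be matched within $C/D$.

Fix $x$ and $j$ with $s_j\ge1\ge s_{j+1}$, where $s_{N+1}=0$. Each of $(0,D/A]$ and $[-D/A,0)$ contains an interval of length $cD$ free of the numbers $\log s_k$. These two intervals divide the indices into three blocks, $k\le p$, $p<k\le p'$ and $k>p'$, with $p\le j\le p'$. The entries of $G$ above the diagonal blocks are $O(\ee^{-cD})$. Deleting them moves the spectra of $G$ and of its leading submatrices by $O(\ee^{-cD/N})$ in the matching distance \cite[Chapter VIII]{Bh}.

In the middle block, \eqref{eq:gap} gives $G_{kl}=O(D^{-2(l-k)})$ for $k<l$. Multiplying the entry $(k,l)$ of that block by $D^{l-k}$ is a similarity, and it makes all off-diagonal entries $O(1/D)$. By Gershgorin's theorem, $\spec G_i$ is close to $\spec G_p\cup\{\nu_{p+1},\dots,\nu_i\}$ for $p\le i\le p'$. Likewise, $\spec\Lambda$ is close to a multiset that contains $\spec G_p\cup\{\nu_{p+1},\dots,\nu_{p'}\}$. We conclude two things:
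\begin{itemize}
\item for $x\in[x_{j+1},x_j]$, every eigenvalue of $G_j$ is within $C/D$ of $\spec\Lambda$;
\item at $x=x_j$, where $p<j$, the multiset $\spec G_j$ is close to $\spec G_{j-1}\cup\{\mu_j\}$.
\end{itemize}
Let $U$ be a component of the $(C'/D)$-neighbourhood of $\spec\Lambda$, with $C'$ large. The spectrum of $G_j$ is continuous on $[x_{j+1},x_j]$ and avoids $\partial U$. So the number $n_j$ of its points in $U$ is constant there. The second statement shows that $n_j-n_{j-1}$ is $1$ if $\mu_j\in U$ and $0$ otherwise. Here $n_0=0$ and $G_N$ is similar to $\Lambda$. Summing over $j$, we find that $U$ contains as many $\mu_j$ as $\lambda_k$. Since $\operatorname{diam}U\le2NC'/D$, this proves \eqref{eq:c}. In particular, $\im\mu_j\ge c$.

\emph{Proof of \eqref{eq:a}.} Put $y=x-x_j$. By \eqref{eq:slope}, the hypothesis \eqref{eq:gap} applies for $|y|\le cD$. There $s_j$ is simple, so we can choose $\ff_j,\bg_j$ smooth in $x$ with $\ff_j^\dag\ff_j'=0$. Let $K_{kl}=\bg_k^\dag B_x\ff_l$. Since $B_x=2\ii\Lambda B=2\ii B\Lambda$, we have $|K_{kl}|\le C\min(s_k,s_l)$. Differentiating $B\ff_j=s_j\bg_j$ and $B^\dag\bg_j=s_j\ff_j$ gives, for $k\ne j$,
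\[
K_{kj}+s_k\ff_k^\dag\ff_j'=s_j\bg_k^\dag\bg_j',\qquad\overline{K_{jk}}+s_k\bg_k^\dag\bg_j'=s_j\ff_k^\dag\ff_j' .
\]
Solving this system, we get
\[
|\ff_k^\dag\ff_j'|+|\bg_k^\dag\bg_j'|\le\frac{Cs_js_k}{|s_j^2-s_k^2|}\le CD^{-2}.
\]
For $k=j$ the first differentiated equation reads $2\ii\nu_j=(\log s_j)'+\bg_j^\dag\bg_j'$, and its last term is purely imaginary. Therefore
\[
(\log s_j)'=-2\im\nu_j,\qquad\nu_j'=O(D^{-2}),\qquad m_j'=-2\ii(\re\nu_j)m_j+O(D^{-2}).
\]
Integrating from $x_j$, we obtain for $|y|\le cD$
\begin{equation}\label{eq:int}
\log s_j=-2y\im\mu_j+O(D^{-2}y^2),\qquad m_j=m_j(x_j)\ee^{-2\ii y\re\mu_j}+O\big(D^{-2}(1+y^2)\big).
\end{equation}
So the $j$-th term of \eqref{eq:exact} differs from $Q_j$ by at most $CD^{-2}(1+y^2)\ee^{-c|y|}$ in this range. For $|y|\ge cD$, both are bounded by $C\ee^{-c|y|}\le CD^{-2}\ee^{-c|y|/2}$. This proves \eqref{eq:a}.

\emph{Proof of \eqref{eq:b}.} The estimate is clear if $|x_k-x_j|\ge cD$. Otherwise \eqref{eq:int} gives
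\[
\ee^{-2\im\mu_j|x_k-x_j|}\le C\ee^{-|\log s_j(x_k)|}.
\]
Since $s_k(x_k)=1$, the right side is at most $CD^{-2}$ by \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hankel}]
We suppress $t$ in the proof of (i)--(iii). Write $\|\cdot\|_{z,T}$ for the supremum over the disc of radius $T$ centred at $z$.

\emph{Step 1: singular values and determinants.} For a polynomial $u$, let $L(u)$ be the coefficient of $\zeta^{n-1}$ in its remainder modulo $P_T$. This equals the sum of the residues of $u/P_T$. The matrix $V=(L(\zeta^{k+l}))_{0\le k,l<n}$ has bounded entries, zeros above the antidiagonal and ones on it. Thus $\|V^{\pm1}\|\le C$. Also $VZ=Z^\T V$. Put
\[
H(z)=\ee^{-2\ii\lambda_\Sigma z}\,VB^{\Sigma,T}(z).
\]
The substitution $\zeta=T(\lambda-\lambda_\Sigma)$ in the definition of $f$ gives
\[
H_{kl}=T^{1-n}(T/2\ii)^{k+l}\partial_z^{k+l}f.
\]
So the leading $j\times j$ minor of $H$ is $a_j\Delta_j$, where $|a_j|=T^{j(1-n)}(T/2)^{j(j-1)}$.

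Let $\omega(w)$ be the exterior product of the first $j$ columns of $\ee^{2\ii wZ}$. Since $HZ=Z^\T H$,
\begin{equation}\label{eq:minor}
a_j\Delta_j\big(z+T(w+w')\big)=\omega(w')^\T\big(\textstyle\bigwedge^jH(z)\big)\omega(w).
\end{equation}
Let $\alpha=\alpha_1\wedge\dots\wedge\alpha_j$, with orthonormal $\alpha_k$. The first basis vector $\mathbf e$ is cyclic for $Z$, so the functions $\alpha_k^\T\ee^{2\ii wZ}\mathbf e$ are linearly independent. Up to a nonzero constant, their Wronskian is $\alpha^\T\omega(w)$, which is therefore not identically zero. By compactness in $(\alpha,Z)$,
\[
\sup_{|w|\le1/2}|\alpha^\T\omega(w)|\ge c .
\]
A top singular vector of $\bigwedge^jH$ is decomposable. So some $|w|\le1/2$ satisfies $|(\bigwedge^jH)\omega(w)|\ge c\|\bigwedge^jH\|$. The vector $(\bigwedge^jH)\omega(w)$ is again decomposable, so some $|w'|\le1/2$ makes \eqref{eq:minor} at least $c^2\|\bigwedge^jH\|$ in modulus. The reverse bound is immediate from \eqref{eq:minor}. Hence $\|\bigwedge^jH(z)\|\asymp|a_j|\|\Delta_j\|_{z,T}$. Since $\|\bigwedge^jH\|$ is the product of the $j$ largest singular values of $H$,
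\begin{equation}\label{eq:ratio}
r_j^T(z)\asymp T^2\,\frac{\|\Delta_{j+1}\|_{z,T}\|\Delta_{j-1}\|_{z,T}}{\|\Delta_j\|_{z,T}^2}.
\end{equation}

\emph{Step 2: a compact family.} By \eqref{eq:minor}, each function $w\mapsto\Delta_j(z+Tw)$ solves a monic linear differential equation of order $2^N$ with bounded constant coefficients. Consider all solutions $u$ of such equations with $\|u\|_{0,1}=1$. They form a compact family for locally uniform convergence in $\mathbb{C}$, because $\|u\|_{0,1}$ is comparable to the size of the initial data. This has four consequences for members $u,\tilde u$ of the family.
\begin{enumerate}
\item[(a)] The number of zeros of $u$ in a fixed disc is bounded.
\item[(b)] We have $\|u\tilde u\|_{0,1}\ge c$.
\item[(c)] If $u$ has a zero in $|w|\le2$, then $\|uu''-u'^2\|_{0,1}\ge c$. Otherwise a limit function would have a zero and would also be a pure exponential.
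\item[(d)] If $u$ has no zero in $|w|<2$, then $|u|\ge c$ on $|w|\le1$, by Hurwitz's theorem.
\end{enumerate}

\emph{Step 3: conclusion.} Sylvester's identity for Hankel Wronskians states that
\[
\Delta_{j+1}\Delta_{j-1}=\Delta_j\Delta_j''-\Delta_j'^2.
\]
With (b), it turns \eqref{eq:ratio} into
\[
r_j^T(z)\asymp T^2\,\frac{\|\Delta_j\Delta_j''-\Delta_j'^2\|_{z,T}}{\|\Delta_j\|_{z,T}^2},
\]
and the same holds at the scale $S$. Part (i) now follows from (c), and part (iii) from (a).

If $d_j\ge2S$, then (d) gives
\[
r_j^T\asymp T^2\|(\log\Delta_j)''\|_{z,T},\qquad r_j^S\asymp S^2\|(\log\Delta_j)''\|_{z,S}.
\]
This proves the first claim in (ii). The second is trivial if $d_j\le2T$. Otherwise it follows by taking $S=\min(d_j/2,1/\rho)$ and using $r_j^S\le1$.

For (iv), the matrices $B^{\Sigma,S}(z,t+\tau)$ and $B^{\Sigma,S}(z+\Omega'(\lambda_\Sigma)\tau,t)$ differ by a scalar and by the factor
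\[
\exp\Big(2\ii\tau\big(\Omega(\lambda_\Sigma+Z/S)-\Omega(\lambda_\Sigma)-\Omega'(\lambda_\Sigma)Z/S\big)\Big).
\]
The exponent has norm at most $C|\tau|/S^2\le C$. So this factor and its inverse are bounded.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADM} T. Aktosun, F. Demontis and C. van der Mee, Exact solutions to the focusing nonlinear Schr\"odinger equation, Inverse Problems 23 (2007), 2171--2195.
\bibitem{Bh} R. Bhatia, \emph{Matrix Analysis}, Springer, 1997.
\bibitem{BB} D. Bilman and R. Buckingham, Large-order asymptotics for multiple-pole solitons of the focusing nonlinear Schr\"odinger equation, J. Nonlinear Sci. 29 (2019), 2185--2229.
\bibitem{BBW} D. Bilman, R. Buckingham and D.-S. Wang, Far-field asymptotics for multiple-pole solitons in the large-order limit, J. Differential Equations 297 (2021), 320--369.
\bibitem{BJM} M. Borghese, R. Jenkins and K. D. T.-R. McLaughlin, Long time asymptotic behavior of the focusing nonlinear Schr\"odinger equation, Ann. Inst. H. Poincar\'e C 35 (2018), 887--920.
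\bibitem{BFK} D. Burago, S. Ferleger and A. Kononenko, Uniform estimates on the number of collisions in semi-dispersing billiards, Ann. of Math. 147 (1998), 695--708.
\bibitem{CF} J. Cen and A. Fring, Asymptotic and scattering behaviour for degenerate multi-solitons in the Hirota equation, Physica D 397 (2019), 17--24.
\bibitem{GKUE} V. S. Gerdjikov, D. J. Kaup, I. M. Uzunov and E. G. Evstatiev, Asymptotic behavior of $N$-soliton trains of the nonlinear Schr\"odinger equation, Phys. Rev. Lett. 77 (1996), 3943--3946.
\bibitem{Hirota} R. Hirota, Exact envelope-soliton solutions of a nonlinear wave equation, J. Math. Phys. 14 (1973), 805--809.
\bibitem{KVZ} R. Killip, M. Vi\c{s}an and X. Zhang, Low regularity conservation laws for integrable PDE, Geom. Funct. Anal. 28 (2018), 1062--1090.
\bibitem{KT} H. Koch and D. Tataru, Multisolitons for the cubic NLS in 1-d and their stability, Publ. Math. IH\'ES 139 (2024); arXiv:2008.13352.
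\bibitem{KH} Y. Kodama and A. Hasegawa, Nonlinear pulse propagation in a monomode dielectric guide, IEEE J. Quantum Electron. 23 (1987), 510--524.
\bibitem{LZXL} M. Li, X. Zhang, T. Xu and L. Li, Asymptotic analysis and soliton interactions of the multi-pole solutions in the Hirota equation, J. Phys. Soc. Jpn. 89 (2020), 054004.
\bibitem{LBS} S. Li, G. Biondini and C. Schiebold, On the degenerate soliton solutions of the focusing nonlinear Schr\"odinger equation, J. Math. Phys. 58 (2017), 033507.
\bibitem{Olm} E. Olmedilla, Multiple pole solutions of the non-linear Schr\"odinger equation, Physica D 25 (1987), 330--346.
\bibitem{Ru} S. N. M. Ruijsenaars, Reflectionless analytic difference operators II. Relations to soliton systems, arXiv:nlin/0104073.
\bibitem{RS} S. N. M. Ruijsenaars and H. Schneider, A new class of integrable systems and its relation to solitons, Ann. Physics 170 (1986), 370--405.
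\bibitem{Sch} C. Schiebold, Asymptotics for the multiple pole solutions of the nonlinear Schr\"odinger equation, Nonlinearity 30 (2017), 2930--2981.
\bibitem{WCF} Z. Wang, M. Chen and E. Fan, Long time asymptotics for the focusing nonlinear Schr\"odinger equation in the solitonic region with the presence of high-order discrete spectrum, arXiv:2104.07301.
\bibitem{YTL} J.-J. Yang, S.-F. Tian and Z.-Q. Li, Soliton resolution for the Hirota equation with weighted Sobolev initial data, arXiv:2101.05942.
\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media, Sov. Phys. JETP 34 (1972), 62--69.
\bibitem{ZL} X. Zhang and L. Ling, Asymptotic analysis of high-order solitons for the Hirota equation, Physica D 426 (2021), 132982; arXiv:2008.12631.
\end{thebibliography}

\end{document}
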